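\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sym}{\mathbf{S}}
\newcommand{\psd}{\mathbf{S}_0^+}
\newcommand{\pd}{\mathbf{S}^+}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\title{A common generalization of the Brascamp--Lieb inequalities\\ and the monotonicity of entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
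Anantharam, Jog and Nair asked whether their unification of the Brascamp--Lieb and entropy power inequalities can be extended to include the monotonicity of entropy and its refinements for subset sums. We give such an extension, with a Gaussian sharp constant and a criterion for its finiteness. It follows from a comparison theorem: independent random vectors can always be replaced by independent Gaussians so that no marginal entropy of the full sum increases, and no conditional entropy of any partial sum decreases. For summands of finite entropy we also determine the cases of equality.
\end{abstract}

\section{Preliminaries}

Throughout, $E$ is a Euclidean space of dimension $n$, and each subspace of $E$ carries its own Lebesgue measure. The symmetric, positive semidefinite and positive definite operators on $E$ form the sets $\sym(E)$, $\psd(E)$ and $\pd(E)$, and $A\leq A'$ means $A'-A\in\psd(E)$. For a subspace $W\subset E$, the orthogonal projection is written $\pi_W$ when regarded as a map onto $W$, and $\Pi_W=\pi_W^T\pi_W$ when regarded as an operator on $E$.

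All random vectors are assumed to have finite second moments. The Shannon entropy $h(X)$ then takes values in $[-\infty,\infty)$, and equals $-\infty$ if $X$ has no density. We write $X\in\cP(E)$ when $X$ takes values in $E$ and $h(X)$ is finite. Gaussian vectors are centered, and may be degenerate unless we say otherwise. We put $[k]=\{1,\dots,k\}$. Given vectors $X_1,\dots,X_k$ or operators $\Lambda_1,\dots,\Lambda_k$, and $S\subset[k]$, we abbreviate
$$
X_S:=\sum_{i\in S}X_i,\qquad \Lambda_S:=\sum_{i\in S}\Lambda_i .
$$

\begin{definition}
The {\bf sectional entropy} of a random vector $X$ along a subspace $W\subset E$ is the conditional entropy
$$
h_W(X):=h(\pi_WX\mid\pi_{W^\perp}X)\in[-\infty,\infty).
$$
\end{definition}

Thus $h_E=h$, and if $X$ takes values in $W$, then $h_W(X)$ is its entropy as a vector in $W$. Let $\mu$ and $\mu^\perp$ be the laws of $X$ and $\pi_{W^\perp}X$, and let $\gamma_W$ be the standard Gaussian measure on $W$. In terms of relative entropy,
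\begin{align}
h_W(X)=\tfrac12\dim(W)\log(2\pi)+\tfrac12\EE|\pi_WX|^2-D(\mu\,\|\,\gamma_W\otimes\mu^\perp).\label{eq:hW}
\end{align}
We will use four standard facts.
\begin{enumerate}[(H1)]
\item If $X\in\cP(E)$, then $h(X)=h_W(X)+h(\pi_{W^\perp}X)$, and both terms are finite.
\item If $X'$ is independent of $X$, then $h_W(X+X')\geq h_W(X)$.
\item $h_W$ is upper semicontinuous under convergence in $L^2$.
\item If $A$ is invertible, then $h_{AW}(AX)-h_W(X)$ is a constant depending only on $A$ and $W$.
\end{enumerate}
Here (H1) is the chain rule, (H2) follows by conditioning on $X'$, and (H4) is a change of variables. Fact (H3) follows from \eqref{eq:hW}, because relative entropy is jointly lower semicontinuous under weak convergence.

The inequalities we study are indexed by the following objects.

\begin{definition}
A {\bf datum} on $E$ with $k$ summands consists of
\begin{enumerate}[(i)]
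\item numbers $c_\ell>0$, nonempty sets $S_\ell\subset[k]$ and nonzero subspaces $W_\ell\subset E$, for $1\leq\ell\leq r$; and
\item numbers $d_j>0$ and linear surjections $B_j:E\to E^j$ onto Euclidean spaces, for $1\leq j\leq m$.
\end{enumerate}
\end{definition}

The sets $S_\ell$ may overlap or repeat, and no relation is assumed among the $W_\ell$ and the $B_j$.

\section{The Anantharam--Jog--Nair question}

The Shannon--Stam inequality \cite{Stam} has been generalized in two directions. In the first, the sum of two vectors is replaced by a family of linear maps. This leads to the Zamir--Feder inequality \cite{ZF}, and to the following result, whose case $k=1$ is the entropic form of the Brascamp--Lieb inequalities \cite{BCCT,CCE}.

\begin{theorem}[Anantharam--Jog--Nair \cite{AJN}]\label{thm:AJN}
Let $E=\oplus_{i=1}^kE_i$, let $B_j:E\to E^j$ be linear surjections, and let $c_i,d_j>0$. Consider the best constant $C$ such that
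\begin{align}
\sum_{i=1}^kc_ih(X_i)\leq\sum_{j=1}^md_jh\big(B_j(X_1,\dots,X_k)\big)+C\label{eq:AJN}
\end{align}
for all independent $X_i\in\cP(E_i)$. This constant does not change if the $X_i$ are required to be Gaussian. It is finite if and only if $\sum_ic_i\dim(T_i)\leq\sum_jd_j\dim(B_j(\oplus_iT_i))$ for all subspaces $T_i\subset E_i$, with equality when $T_i=E_i$ for every $i$.
\end{theorem}

In the second direction, the individual summands are replaced by overlapping partial sums. Artstein, Ball, Barthe and Naor \cite{ABBN} treated the sums that omit one term, and so proved that entropy is monotone in the central limit theorem. Madiman and Barron \cite{MB} allowed general families of sets, and Madiman and Ghassemi obtained the following form. Write $N(X):=e^{2h(X)/n}$.

\begin{theorem}[Monotonicity of entropy for subset sums \cite{MG}]\label{thm:MG}
Let $X_1,\dots,X_k$ be independent random vectors in $E$. If weights $w_S\geq0$, indexed by nonempty $S\subset[k]$, satisfy $\sum_{S\ni i}w_S=1$ for each $i$, then
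$$
\sum_Sw_SN(X_S)\leq N(X_{[k]}).
$$
\end{theorem}

In the concluding section of \cite{AJN}, Anantharam, Jog and Nair observed that \eqref{eq:AJN} does not contain the monotonicity results, and asked for a generalization that does. To our knowledge, none has been given. The purpose of this paper is to provide one.

The obvious attempt is to allow linear images of groups of variables on the left side of \eqref{eq:AJN}. A small example shows that Gaussians then fail to detect even whether the constant is finite.

\begin{example}\label{ex:false}
For independent real $X_1,X_2,X_3$, put
$$
BX=X_1+X_2+X_3,\qquad AX=(X_1+X_2+X_3,\ X_2+\sqrt2X_3).
$$
For Gaussians, Hadamard's inequality gives $h(AX)\leq2h(BX)+\frac12\log2$. Now take $X_i=D_i+\epsilon U_i$, with $D_i$ uniform on $\{1,\dots,L\}$ and $U_i$ uniform on $[0,1]$, all independent. Since $A$ is injective on $\mathbb{Z}^3$, the vector $AX$ determines the $D_i$ when $\epsilon$ is small. Hence $h(AX)=3\log L+2\log\epsilon+h(AU)$. On the other hand, $BX$ is supported on a set of measure at most $9L\epsilon$. So $h(AX)-2h(BX)\geq\log L+h(AU)-2\log9$, which is unbounded.
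\end{example}

We proceed differently. Every summand is allowed to be an arbitrary random vector in $E$, and the subspaces $E_i$ are encoded through sectional entropies. Each datum then gives an inequality
\begin{align}
\sum_{\ell=1}^rc_\ell\,h_{W_\ell}(X_{S_\ell})\leq\sum_{j=1}^md_j\,h(B_jX_{[k]})+C\label{eq:unified}
\end{align}
for independent $X_1,\dots,X_k$. The choice $S_i=\{i\}$, $W_i=E_i$ gives \eqref{eq:AJN}. The choice $W_\ell=E$, $B_1=\id$, $m=1$ gives the monotonicity inequalities in their linear form. We show that, for every datum, the best constant in \eqref{eq:unified} is determined by Gaussians. In fact, for given $X_1,\dots,X_k$, a single tuple of Gaussians does at least as well in every term of every such inequality. This comparison is proved in Section \ref{sec:comparison}. The sharp constant is studied in Section \ref{sec:constants}, and the cases of equality in Section \ref{sec:equality}.

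The method has a parallel in the work of Aras, Courtade and Zhang \cite{ACZ} on the extremizers of \eqref{eq:AJN}. They change variables to put an extremizable datum in a geometric position, where the standard Gaussian is extremal. They then obtain the inequality and its equality cases from the F\"ollmer process and its matrix-valued diffusion coefficient $\Gamma_t$, building on Lehec \cite{Lehec} and on Eldan and Mikulincer \cite{EM}. We apply a change of variables to the random vector instead of the datum. Every vector of finite entropy turns out to have a position in which
\begin{align}
\int_0^1\frac{\id-\EE\,\Gamma_t}{1-t}\,dt=0,\label{eq:position}
\end{align}
and in this position the standard Gaussian serves for all data at once. A second fixed point argument then divides this Gaussian among the summands.

Several ingredients are borrowed. The projection of scores goes back to Stam \cite{Stam}, and was used for Brascamp--Lieb inequalities in \cite{CLL,CCE}. The orthogonal decomposition of functions of independent variables \cite{ES} underlies the variance drop lemmas of \cite{ABBN,MB}. Our way of sharing its components among the summands is a matrix version of the Shapley value, as in \cite{Owen}. The closest earlier comparison theorem known to us is that of Aras and Courtade \cite{AC}. It covers couplings other than the independent one, which we do not consider. Its Gaussians are chosen after the maps $B_j$ and the weights $d_j$, and it does not involve overlapping partial sums.

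\section{Gaussian comparison}\label{sec:comparison}

The following is the main result of the paper.

\begin{theorem}\label{thm:comparison}
Let $X_1,\dots,X_k$ be independent random vectors in $E$. There exist independent Gaussian vectors $G_1,\dots,G_k$ in $E$ such that
\begin{enumerate}[(i)]
\item $h(BG_{[k]})\leq h(BX_{[k]})$ for every linear surjection $B$ defined on $E$; and
\item $h_W(X_S)\leq h_W(G_S)$ for every nonempty $S\subset[k]$ and every nonzero subspace $W\subset E$.
\end{enumerate}
In particular, $h(G_{[k]})=h(X_{[k]})$. If each $X_i\in\cP(E)$, then the $G_i$ can be taken nondegenerate.
\end{theorem}

We first show how the results of the previous section follow from it.

\begin{example}\label{ex:AJN}
Let $E=\oplus_iE_i$ and $X_i\in\cP(E_i)$, regarded as vectors in $E$. Let $G_i'$ be independent Gaussians in $E_i$, whose covariances are the conditional covariances of $G_i$ given $\pi_{E_i^\perp}G_i$. In law, $G_i$ is the sum of $G_i'$ and an independent Gaussian. So (i), (ii) and (H2) give
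$$
h(X_i)\leq h_{E_i}(G_i)=h(G_i'),\qquad h(BG'_{[k]})\leq h(BX_{[k]})\quad\text{for every }B.
$$
This is the Gaussian saturation in Theorem \ref{thm:AJN}, with Gaussians that do not depend on the maps or the weights.
\end{example}

\begin{example}
Let $(w_S)$ be as in Theorem \ref{thm:MG}, and let $\Lambda_i=\Cov(G_i)$. Then $\sum_Sw_S\Lambda_S=\Lambda_{[k]}$, so Minkowski's determinant inequality gives
$$
\sum_Sw_SN(X_S)\leq\sum_Sw_SN(G_S)\leq N(G_{[k]})=N(X_{[k]}).
$$
\end{example}

The theorem also refines monotonicity in the central limit theorem.

\begin{example}
Let $Y_1,Y_2,\dots$ be i.i.d.\ vectors in $E$, and put $T_p=p^{-1/2}(Y_1+\dots+Y_p)$. For each $k$ there is a Gaussian $G$ such that
$$
h_W(T_p)\leq h_W(G)\qquad\text{and}\qquad h(BG)\leq h(BT_k)
$$
for all $p\leq k$, all $W$ and all $B$. To see this, take $X_i=Y_i/\sqrt k$ and $G=G_{[k]}$. Average (ii) over the sets of size $p$, and use that the log-determinant of a Schur complement is concave. The case $W=E$, $B=\id$ is the inequality $h(T_p)\leq h(T_k)$ of \cite{ABBN}.
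\end{example}

\subsection{Proof of Theorem \ref{thm:comparison}}

We write $J(\cdot)$ for the Fisher information matrix. The facts we need about it are collected in Appendix \ref{sec:appendix}, where they are labeled (J1)--(J4).

\begin{definition}
Let $X\in\cP(E)$ and $\Lambda\in\pd(E)$, and let $G\sim N(0,\Lambda)$ be independent of $X$. The {\bf defect matrix} of $X$ relative to $\Lambda$ is
$$
\Delta_\Lambda(X):=\int_0^\infty\Big(J(X+\sqrt s\,G)-\frac{\Lambda^{-1}}{1+s}\Big)\,ds\in\sym(E).
$$
\end{definition}

By Lemma \ref{lem:defect} in the appendix, the integral converges absolutely and depends continuously on $\Lambda$. It satisfies
\begin{align}
\Tr\big(\Lambda\,\Delta_\Lambda(X)\big)&=2\big(h(G)-h(X)\big),\label{eq:trace}\\
\Delta_{A\Lambda A^T}(AX)&=A^{-T}\Delta_\Lambda(X)A^{-1}\qquad\text{for invertible }A.\label{eq:equivariance}
\end{align}
For $\Lambda=\id$ it equals the left side of \eqref{eq:position}; see Remark \ref{rmk:Follmer}. Our first lemma shows that the sign of this one matrix controls all marginal and sectional entropies.

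\begin{lemma}\label{lem:sign}
Let $X\in\cP(E)$, let $Z\sim N(0,\id)$, and put $\Delta=\Delta_{\id}(X)$. For each subspace $W$ there is $\delta_W\geq0$ such that
\begin{align}
2\big(h(\pi_{W^\perp}X)-h(\pi_{W^\perp}Z)\big)&=\delta_W-\Tr(\Pi_{W^\perp}\Delta),\label{eq:marginal}\\
2\big(h_W(Z)-h_W(X)\big)&=\delta_W+\Tr(\Pi_W\Delta).\label{eq:sectional}
\end{align}
Moreover, $\delta_W=0$ if and only if $\pi_WX$ and $\pi_{W^\perp}X$ are independent.

Consequently, the following hold for $\Lambda\in\pd(E)$ and $G\sim N(0,\Lambda)$. If $\Delta_\Lambda(X)\leq0$, then $h(BG)\leq h(BX)$ for all surjections $B$. If $\Delta_\Lambda(X)\geq0$, then $h_W(X)\leq h_W(G)$ for all $W$.
\end{lemma}

\begin{proof}
Take $Z$ independent of $X$, and put $V=W^\perp$ and $X^s=X+\sqrt sZ$. Let $\rho_s$ be the score function of $X^s$, and let $\xi^s=\rho_s(X^s)$. By (J3),
$$
\Tr J(\pi_VX^s)=\Tr\big(\Pi_VJ(X^s)\big)-\delta(s),\qquad\delta(s):=\EE\big|\pi_V\xi^s-\EE[\pi_V\xi^s\mid\pi_VX^s]\big|^2 .
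$$
Subtract $\dim(V)/(1+s)$ and integrate. By \eqref{eq:trace} applied to $\pi_VX$, we obtain \eqref{eq:marginal} with $\delta_W=\int_0^\infty\delta(s)ds$. Adding \eqref{eq:trace} for $X$ and using (H1) gives \eqref{eq:sectional}.

The density of $X^s$ is smooth and positive. So $\delta(s)=0$ exactly when $\pi_V\rho_s(x)$ depends only on $\pi_Vx$, that is, when the density factors over $V\oplus W$. If this holds for almost every $s$, then letting $s\to0$ shows that $\pi_VX$ and $\pi_WX$ are independent. The converse is immediate.

For the last assertions, apply $\Lambda^{-1/2}$ to $X$ and $G$. By \eqref{eq:equivariance} and (H4), this reduces us to $\Lambda=\id$. Every surjection $B$ is the composition of $\pi_{(\ker B)^\perp}$ with an invertible map, so \eqref{eq:marginal} and \eqref{eq:sectional} apply.
\end{proof}

Next we find the position \eqref{eq:position}.

\begin{lemma}\label{lem:position}
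For every $X\in\cP(E)$ there exists $\Lambda\in\pd(E)$ with $\Delta_\Lambda(X)=0$.
\end{lemma}

\begin{proof}
Choose $\kappa>0$ with $\Cov(X)\leq\kappa\id$. For $H\in\sym(E)$, define
$$
\Psi(H):=H+\Delta_{\id}(e^{H/2}X)=H+e^{-H/2}\Delta_{e^{-H}}(X)e^{-H/2}.
$$
This is a continuous map from $\sym(E)$ to itself. Since $\Cov(e^{H/2}X)\leq\kappa e^H$, the lower bound in (J2) gives
$$
\Delta_{\id}(e^{H/2}X)\geq\int_0^\infty\Big((\kappa e^H+s\id)^{-1}-\frac{\id}{1+s}\Big)ds=-H-(\log\kappa)\id .
$$
Thus $\Psi(H)\geq-(\log\kappa)\id$. Also $h(e^{H/2}X)=h(X)+\frac12\Tr H$, so \eqref{eq:trace} gives
$$
\Tr\Psi(H)=n\log(2\pi e)-2h(X),
$$
which does not depend on $H$. The symmetric operators with this lower bound and this trace form a compact convex set, and it contains the range of $\Psi$. By Brouwer's theorem, $\Psi(H)=H$ for some $H$. Take $\Lambda=e^{-H}$.
\end{proof}

The remaining task is to divide $\Lambda$ among the summands.

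\begin{proposition}\label{prop:split}
Let $X_1,\dots,X_k\in\cP(E)$ be independent. There exist $\Lambda_1,\dots,\Lambda_k\in\pd(E)$ such that
$$
\Delta_{\Lambda_{[k]}}(X_{[k]})=0,\qquad\text{and}\qquad\Delta_{\Lambda_S}(X_S)\geq0\quad\text{for every nonempty }S\subset[k].
$$
\end{proposition}

\begin{proof}
We may assume that the $X_i$ are centered. By (H2), every $X_S$ belongs to $\cP(E)$. By Lemma \ref{lem:position} and \eqref{eq:equivariance}, we may apply one invertible map to all the $X_i$ and assume that
\begin{align}
\Delta_{\id}(X_{[k]})=0.\label{eq:normalized}
\end{align}
We look for $\boldsymbol\Lambda=(\Lambda_1,\dots,\Lambda_k)$ in the compact convex set
$$
\mathcal K:=\big\{\boldsymbol\Lambda\in\psd(E)^k:\ \Lambda_{[k]}=\id\big\}.
$$

\smallskip
\noindent{\bf Step 1: sharing the Fisher information.}
Let $Z_1,\dots,Z_k$ be standard Gaussians, independent of each other and of the $X_i$. Let $\cF_S$ be the $\sigma$-algebra generated by $(X_i,Z_i)_{i\in S}$. Every centered, square integrable, $\cF_{[k]}$-measurable vector $\eta$ has a Hoeffding decomposition \cite{ES}
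$$
\eta=\sum_{\emptyset\neq T\subset[k]}\eta_T,\qquad\EE[\eta\mid\cF_S]=\sum_{\emptyset\neq T\subset S}\eta_T .
$$
The maps $\eta\mapsto\eta_T$ act coordinatewise, and they are orthogonal projections in $L^2$ with mutually orthogonal ranges. Define
$$
\mathcal M_i(\eta):=\sum_{T\ni i}\frac1{|T|}\EE[\eta_T\eta_T^T]\in\psd(E).
$$
Then $\sum_i\mathcal M_i(\eta)=\EE[\eta\eta^T]$, and by Cauchy--Schwarz,
\begin{align}
\|\mathcal M_i(\eta)-\mathcal M_i(\eta')\|\leq\|\eta-\eta'\|_{L^2}\big(\|\eta\|_{L^2}+\|\eta'\|_{L^2}\big).\label{eq:Lipschitz}
\end{align}

For $\boldsymbol\Lambda\in\mathcal K$ and $s>0$, put $X_i^s=X_i+\sqrt s\,\Lambda_i^{1/2}Z_i$. The law of $X^s_{[k]}$ is that of $X_{[k]}+\sqrt sZ_1$, so it does not depend on $\boldsymbol\Lambda$. Neither do its score function $\rho_s$ and its Fisher information matrix $J(s)$. Set
$$
\xi^s:=\rho_s(X^s_{[k]}),\qquad M_i(s):=\mathcal M_i(\xi^s),\qquad\Delta_i(\boldsymbol\Lambda):=\int_0^\infty\Big(M_i(s)-\frac{\Lambda_i}{1+s}\Big)ds .
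$$

We claim that $\Delta_i$ is well defined and continuous on $\mathcal K$. Fix $s$. If $\boldsymbol\Lambda$ runs through a convergent sequence, the corresponding $\xi^s$ converge almost surely and all have the same law, so they converge in $L^2$. By \eqref{eq:Lipschitz}, $M_i(s)$ is continuous in $\boldsymbol\Lambda$. It remains to dominate the integrand.

For $s\leq1$ we use $0\leq M_i(s)\leq J(s)$, which is integrable by (J4). For $s\geq1$, put $\eta^s=-X^s_{[k]}/(1+s)$. By (J1) and the bound $\Tr J(s)\leq n/s$ from (J2),
$$
\EE|\xi^s-\eta^s|^2=\Tr J(s)-\frac{2n}{1+s}+\frac{\EE|X_{[k]}|^2+ns}{(1+s)^2}\leq\frac{\EE|X_{[k]}|^2+n/s}{(1+s)^2}.
$$
Both $\xi^s$ and $\eta^s$ have $L^2$ norm $O(s^{-1/2})$. Since $\eta^s$ is a sum of independent centered terms, $\mathcal M_i(\eta^s)=(\Cov(X_i)+s\Lambda_i)/(1+s)^2$. Now \eqref{eq:Lipschitz} gives
$$
M_i(s)-\frac{\Lambda_i}{1+s}=O(s^{-3/2}),
$$
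uniformly on $\mathcal K$. This proves the claim. Finally, $\sum_iM_i(s)=J(s)$ and \eqref{eq:normalized} give
\begin{align}
\sum_{i=1}^k\Delta_i(\boldsymbol\Lambda)=0\qquad\text{for all }\boldsymbol\Lambda\in\mathcal K.\label{eq:sumzero}
\end{align}

\smallskip
\noindent{\bf Step 2: balancing the shares.}
We first show that
\begin{align}
v^T\Delta_i(\boldsymbol\Lambda)v>0\qquad\text{for every nonzero }v\in\ker\Lambda_i.\label{eq:inward}
\end{align}
For such $v$ the left side equals $\int_0^\infty v^TM_i(s)v\,ds$. Suppose that $v^TM_i(s)v=0$ for some $s$. Then $v^T\xi^s_T=0$ whenever $i\in T$, so $v^T\xi^s$ is almost surely equal to its conditional expectation given $\cF_{[k]\setminus\{i\}}$. Hence there is a value $y$ of $X^s_{[k]\setminus\{i\}}$ for which $v^T\rho_s(X_i^s+y)$ is almost surely constant. Since $X_i^s$ has a density, the real analytic function $v^T\rho_s$ is constant on a set of positive Lebesgue measure, and therefore everywhere. The constant is $0$ because $\EE\xi^s=0$. So $v^TJ(s)v=0$, contradicting (J2). This proves \eqref{eq:inward}.

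Give $\sym(E)^k$ the Hilbert--Schmidt inner product, and let $\operatorname{pr}$ be the nearest point projection onto $\mathcal K$. Write $\boldsymbol\Delta=(\Delta_1,\dots,\Delta_k)$. By Brouwer's theorem, the map $\boldsymbol\Lambda\mapsto\operatorname{pr}(\boldsymbol\Lambda+\boldsymbol\Delta(\boldsymbol\Lambda))$ has a fixed point $\boldsymbol\Lambda\in\mathcal K$, which we now fix. It satisfies
\begin{align}
\big\langle\boldsymbol\Delta(\boldsymbol\Lambda),\boldsymbol\Lambda'-\boldsymbol\Lambda\big\rangle\leq0\qquad\text{for all }\boldsymbol\Lambda'\in\mathcal K.\label{eq:VI}
\end{align}
By \eqref{eq:inward}, the quadratic form $\Delta_i(\boldsymbol\Lambda)$ is positive definite on $\ker\Lambda_i$. So $\Lambda_i+\epsilon\Delta_i(\boldsymbol\Lambda)$ is positive definite for all small $\epsilon>0$. Together with \eqref{eq:sumzero}, this shows that $\boldsymbol\Lambda'=\boldsymbol\Lambda+\epsilon\boldsymbol\Delta(\boldsymbol\Lambda)$ belongs to $\mathcal K$. Substituting into \eqref{eq:VI}, we get
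\begin{align}
\Delta_i(\boldsymbol\Lambda)=0,\qquad1\leq i\leq k.\label{eq:balanced}
\end{align}
A second look at \eqref{eq:inward} shows that each $\Lambda_i$ is positive definite.

\smallskip
\noindent{\bf Step 3: the partial sums.}
Fix a nonempty $S\subset[k]$, and put $\Theta=\Lambda_S^{-1}$ and $M_S(s)=\sum_{i\in S}M_i(s)$. The noise in $X_S^s$ has covariance $s\Lambda_S$, which is nondegenerate. Let $\zeta^s$ be the score function of $X_S^s$ evaluated at $X_S^s$, and put $\bar\xi^s=\EE[\xi^s\mid\cF_S]$.

By (J3) we have $\EE[\zeta^s\mid X^s_{[k]}]=\xi^s$. Since $\zeta^s$ is $\cF_S$-measurable, it follows that
$$
\EE[\zeta^s(\bar\xi^s)^T]=\EE[\zeta^s(\xi^s)^T]=J(s).
$$
The definition of the $M_i$ gives
$$
M_S(s)=\EE[\bar\xi^s(\bar\xi^s)^T]+\sum_{T\not\subset S}\frac{|T\cap S|}{|T|}\EE[\xi^s_T(\xi^s_T)^T].
$$
Combining these two identities, we find
\begin{align}
J(X_S^s)=J(s)\Theta+\Theta J(s)-\Theta M_S(s)\Theta+R_S(s),\label{eq:matrixIdentity}
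\end{align}
where
\begin{align}
R_S(s):=\EE\big[(\zeta^s-\Theta\bar\xi^s)(\zeta^s-\Theta\bar\xi^s)^T\big]+\sum_{T\not\subset S}\frac{|T\cap S|}{|T|}\,\Theta\,\EE[\xi^s_T(\xi^s_T)^T]\,\Theta\ \geq\ 0.\label{eq:remainder}
\end{align}
Subtract from \eqref{eq:matrixIdentity} the identity $\Theta=\Theta+\Theta-\Theta\Lambda_S\Theta$ divided by $1+s$, and integrate over $s$. The first two terms on the right contribute $0$ by \eqref{eq:normalized}, and the third contributes $0$ by \eqref{eq:balanced}. Therefore
\begin{align}
\Delta_{\Lambda_S}(X_S)=\int_0^\infty R_S(s)\,ds\geq0.\label{eq:defectS}
\end{align}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
If each $X_i\in\cP(E)$, take independent $G_i\sim N(0,\Lambda_i)$ with $\Lambda_i$ as in Proposition \ref{prop:split}. Then (i) and (ii) follow from Lemma \ref{lem:sign}.

In general, apply this to $X_i^{(\epsilon)}=X_i+\epsilon Z_i$, where the $Z_i$ are independent standard Gaussians and $0<\epsilon\leq1$. We obtain Gaussians $G_i^{(\epsilon)}$. Apply (i) to the maps $B$ of rank one, and recall that Gaussians maximize entropy for a given variance. This gives $\Cov(G^{(\epsilon)}_{[k]})\leq\Cov(X^{(\epsilon)}_{[k]})$, so the covariances of the $G_i^{(\epsilon)}$ are bounded. Along some sequence $\epsilon\to0$ they converge. We may then realize the Gaussians so that $G_i^{(\epsilon)}\to G_i$ in $L^2$, with the $G_i$ independent and Gaussian.

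Gaussian entropy is a continuous function of the covariance with values in $[-\infty,\infty)$. By (H2) and (H3),
\begin{gather*}
h(BG_{[k]})=\lim h(BG^{(\epsilon)}_{[k]})\leq\limsup h(BX^{(\epsilon)}_{[k]})\leq h(BX_{[k]}),\\
h_W(X_S)\leq\limsup h_W(X_S^{(\epsilon)})\leq\limsup h_W(G_S^{(\epsilon)})\leq h_W(G_S).
\end{gather*}
Taking $B=\id$, $S=[k]$ and $W=E$ gives $h(G_{[k]})=h(X_{[k]})$.
\end{proof}

\section{Sharp constants and geometricity}\label{sec:constants}

Fix a datum. For independent Gaussians $G_i\sim N(0,K_i)$ such that every $B_jG_{[k]}$ is nondegenerate, write
$$
F(K_1,\dots,K_k):=\sum_{\ell=1}^rc_\ell h_{W_\ell}(G_{S_\ell})-\sum_{j=1}^md_jh(B_jG_{[k]}).
$$
Let $C_g$ be the supremum of $F$ over $\pd(E)^k$. The next theorem answers the question of Anantharam, Jog and Nair.

\begin{theorem}\label{thm:unified}
The constant $C_g$ is finite if and only if the datum satisfies the following two conditions.
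\begin{enumerate}[(i)]
\item {\bf Scaling:} $\ \sum_\ell c_\ell\dim(W_\ell)=\sum_jd_j\dim(E^j)$.
\item {\bf Dimension:} $\ \sum_\ell c_\ell\dim(T\cap W_\ell)\leq\sum_jd_j\dim(B_jT)$ for every subspace $T\subset E$.
\end{enumerate}
In that case, all independent random vectors $X_1,\dots,X_k$ in $E$ satisfy
\begin{align}
\sum_{\ell=1}^rc_\ell\,h_{W_\ell}(X_{S_\ell})\leq\sum_{j=1}^md_j\,h(B_jX_{[k]})+C_g,\label{eq:sharp}
\end{align}
and $C_g$ cannot be replaced by a smaller constant.
\end{theorem}

\begin{proof}
Suppose that $C_g<\infty$. For $X_i\in\cP(E)$, inequality \eqref{eq:sharp} follows term by term from Theorem \ref{thm:comparison}. For general $X_i$, add independent Gaussians of covariance $\epsilon\id$. By (H2) this does not decrease the left side, and by (H3) we may let $\epsilon\to0$ on the right. The constant is optimal by its definition.

For finiteness, let $C_1$ be the supremum of $\sum_\ell c_\ell h_{W_\ell}(G)-\sum_jd_jh(B_jG)$ over a single nondegenerate Gaussian $G$. By (H2) we have $C_g\leq C_1$. Taking $K_1=\dots=K_k$ gives
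$$
C_g\geq C_1-\tfrac12(\log k)\sum_\ell c_\ell\dim(W_\ell).
$$
So $C_g$ is finite exactly when $C_1$ is. By (H1), $C_1$ is the supremum of
$$
\Big(\sum_\ell c_\ell\Big)h(G)-\sum_\ell c_\ell h(\pi_{W_\ell^\perp}G)-\sum_jd_jh(B_jG),
$$
where terms with $W_\ell^\perp=\{0\}$ are omitted. This is a Brascamp--Lieb constant, and we may apply the case $k=1$ of Theorem \ref{thm:AJN}, due to Bennett, Carbery, Christ and Tao \cite{BCCT}. Since $\dim(\pi_{W_\ell^\perp}T)=\dim(T)-\dim(T\cap W_\ell)$, its criterion is exactly (i) and (ii).
\end{proof}

\begin{remark}
For $E=\oplus_iE_i$, $S_i=\{i\}$ and $W_i=E_i$, the constant $C_g$ is the best constant in \eqref{eq:AJN}. Indeed, \eqref{eq:sharp} contains \eqref{eq:AJN}, and the replacement of $G_i$ by $G_i'$ in Example \ref{ex:AJN} gives the reverse comparison.
\end{remark}

The sets $S_\ell$ do not affect whether $C_g$ is finite, but they do affect its value. Since $F$ is a difference of concave functions, it is useful to have a condition that certifies a global maximum. The following extends the notion of geometricity in \cite{ACZ}.

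\begin{definition}\label{def:geometric}
A datum is {\bf geometric} with respect to $\Lambda_1,\dots,\Lambda_k\in\psd(E)$ if it satisfies the scaling condition, and
\begin{enumerate}[(i)]
\item $\Lambda_{[k]}=\id$, and $B_jB_j^T=\id_{E^j}$ for each $j$; and
\item there are $\Omega_1,\dots,\Omega_r\in\psd(E)$ such that each $\Lambda_{S_\ell}\Omega_\ell$ is a projection onto $W_\ell$, not necessarily orthogonal, and
$$
\sum_{\ell:\,i\in S_\ell}c_\ell\Omega_\ell\leq Q:=\sum_{j=1}^md_jB_j^TB_j,\qquad1\leq i\leq k.
$$
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:geometric}
If a datum is geometric with respect to $\Lambda_1,\dots,\Lambda_k$, then $C_g=F(\Lambda_1,\dots,\Lambda_k)$. Thus independent $X_i\sim N(0,\Lambda_i)$ attain equality in \eqref{eq:sharp}.
\end{proposition}

\begin{proof}
Put $N_i=Q-\sum_{\ell:\,i\in S_\ell}c_\ell\Omega_\ell\geq0$. By the scaling condition,
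$$
\sum_i\Tr(\Lambda_iN_i)=\Tr Q-\sum_\ell c_\ell\dim(W_\ell)=0,
$$
so $\Lambda_iN_i=0$ for every $i$. Put $\Sigma_\ell=\Lambda_{S_\ell}\Omega_\ell\Lambda_{S_\ell}$, whose range lies in $W_\ell$. The operator $\Lambda_{S_\ell}^{1/2}\Omega_\ell\Lambda_{S_\ell}^{1/2}$ has the same nonzero eigenvalues as the projection $\Lambda_{S_\ell}\Omega_\ell$. Hence $\Sigma_\ell\leq\Lambda_{S_\ell}$.

Let $K_i\in\pd(E)$, and write $K_i^s=K_i+s\Lambda_i$ and $J=(K^s_{[k]})^{-1}$. We show that $f(s):=2F(K_1^s,\dots,K_k^s)$ is nondecreasing. Fix $\ell$, and abbreviate $A=K^s_{S_\ell}$ and $P=\pi_{W_\ell^\perp}$. Twice the sectional entropy of $N(0,A)$ along $W_\ell$ is $\log\det A-\log\det(PAP^T)$, up to a constant. Its gradient in $A$ is $A^{-1}-P^T(PAP^T)^{-1}P$, which is positive semidefinite. Since $\Lambda_{S_\ell}\geq\Sigma_\ell$ and $P\Sigma_\ell=0$, its derivative in $s$ is at least
$$
\Tr(A^{-1}\Sigma_\ell)\geq2\Tr(\Lambda_{S_\ell}\Omega_\ell J)-\Tr(\Omega_\ell JAJ).
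$$
The last inequality comes from expanding the squared Hilbert--Schmidt norm of $(A^{-1/2}\Lambda_{S_\ell}-A^{1/2}J)\Omega_\ell^{1/2}$. Multiplying by $c_\ell$ and summing gives the lower bound
$$
\sum_{i=1}^k\Big(2\Tr\big(\Lambda_i(Q-N_i)J\big)-\Tr\big((Q-N_i)JK_i^sJ\big)\Big)\geq2\Tr(QJ)-\Tr(QJK^s_{[k]}J)=\Tr(QJ).
$$
On the other hand, $B_jB_j^T=\id$ implies $(B_jK^s_{[k]}B_j^T)^{-1}\leq B_jJB_j^T$. So the derivative of $\sum_jd_j\log\det(B_jK^s_{[k]}B_j^T)$ is at most $\Tr(QJ)$. Hence $f'\geq0$.

By the scaling condition, $F$ is unchanged when all its arguments are multiplied by the same positive number. Using (H3), we conclude that
$$
F(K_1,\dots,K_k)\leq\limsup_{s\to\infty}F(K_1/s+\Lambda_1,\dots,K_k/s+\Lambda_k)\leq F(\Lambda_1,\dots,\Lambda_k).
$$
Thus $C_g\leq F(\Lambda_1,\dots,\Lambda_k)<\infty$. The reverse inequality is a case of \eqref{eq:sharp}.
\end{proof}

\begin{example}
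The geometric data of \cite{ACZ} have $B_jB_j^T=\id$ and $\Pi_{E_i}Q\Pi_{E_i}=c_i\Pi_{E_i}$. They satisfy Definition \ref{def:geometric} with $\Lambda_i=\Pi_{E_i}$ and $\Omega_i=c_i^{-2}Q\Pi_{E_i}Q$.

For the monotonicity inequalities, let $(w_S)$ be as in Theorem \ref{thm:MG}, and let $\lambda_i>0$ sum to $1$. Take $W_S=E$ and $c_S=w_S\lambda_S$ for the sets with $w_S>0$, and take $m=1$, $d_1=1$, $B_1=\id$. This datum is geometric, with $\Lambda_i=\lambda_i\id$ and $\Omega_S=\lambda_S^{-1}\id$.
\end{example}

The next example has both overlapping sets and proper subspaces.

\begin{example}
Let $E=\mathbb{R}^2$ and $k\geq3$, with indices taken modulo $k$. Let $u_\ell$ be a unit vector at angle $\pi\ell/k$, and let $W_\ell$ be its span. Then all independent $X_1,\dots,X_k$ satisfy the sharp inequality
$$
\frac2k\sum_{\ell=1}^kh_{W_\ell}(X_\ell+X_{\ell+1})\leq h(X_1+\dots+X_k)+\log\sigma,\qquad\sigma:=\frac4k\cos^2\frac{\pi}{2k}.
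$$
To check this, let $b_i$ be a unit vector at angle $\pi(i-\frac12)/k$, and put $\Lambda_i=\frac2kb_ib_i^T$ and $\Omega_\ell=\sigma^{-1}u_\ell u_\ell^T$. The $\Lambda_i$ sum to $\id$, and $(\Lambda_\ell+\Lambda_{\ell+1})u_\ell=\sigma u_\ell$. The operator $\frac2k(\Omega_{i-1}+\Omega_i)$ has eigenvalues $1$ and $\tan^2\frac\pi{2k}\leq1$. So the datum is geometric, and $F(\Lambda_1,\dots,\Lambda_k)=\log\sigma$.
\end{example}

\section{Characterization of equality}\label{sec:equality}

In this section $X_1,\dots,X_k\in\cP(E)$ are independent and centered. We let $G_i\sim N(0,\Lambda_i)$ be the Gaussians constructed in the proof of Proposition \ref{prop:split}. For a nonempty $S\subset[k]$ and a subspace $W$, let $P_{S,W}$ be the projection onto $W$ along $\Lambda_SW^\perp$. Thus $P_{S,W}G_S$ is the part of $G_S$ that is independent of $\pi_{W^\perp}G_S$.

\begin{theorem}\label{thm:equality}
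Let $W$ be a subspace of $E$, and let $B$ be a linear surjection with kernel $W$.
\begin{enumerate}[(i)]
\item Each of the equalities $h(BX_{[k]})=h(BG_{[k]})$ and $h_W(X_{[k]})=h_W(G_{[k]})$ holds if and only if $P_{[k],W}X_{[k]}$ is independent of $BX_{[k]}$.
\item Let $S$ be a nonempty proper subset of $[k]$. Then $h_W(X_S)=h_W(G_S)$ if and only if $P_{S,W}X_S$ is independent of $BX_S$ and has the same law as $P_{S,W}G_S$.
\end{enumerate}
\end{theorem}

So equality for the full sum only forces a splitting into independent factors. Equality for a proper partial sum also forces the factor along $W$ to be Gaussian, with a prescribed covariance. The same two kinds of factors appear in \cite{ACZ} and \cite{Valdimarsson}.

\begin{corollary}
Suppose that $C_g<\infty$. Then $X_1,\dots,X_k$ attain equality in \eqref{eq:sharp} if and only if all of the following hold:
\begin{enumerate}[(a)]
\item $F(\Lambda_1,\dots,\Lambda_k)=C_g$;
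\item the condition in Theorem \ref{thm:equality}(i) holds for each $W=\ker B_j$, and for each $W=W_\ell$ with $S_\ell=[k]$;
\item the condition in Theorem \ref{thm:equality}(ii) holds for each pair $(S_\ell,W_\ell)$ with $S_\ell\neq[k]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The deficit in \eqref{eq:sharp} is the sum of $C_g-F(\Lambda_1,\dots,\Lambda_k)$ and positive multiples of the deficits in the corresponding comparisons of Theorem \ref{thm:comparison}. All of these are finite and nonnegative.
\end{proof}

\begin{remark}
The results of this section assume that each summand has finite entropy in $E$. We do not classify the extremizers of \eqref{eq:sharp} whose summands are singular. For independent vectors in complementary subspaces, as in \eqref{eq:AJN}, this is done in \cite{ACZ}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
The statement is invariant under a common invertible linear map of all the vectors. When $\Lambda_S=\id$, we have $P_{S,W}=\Pi_W$. So (i) follows from Lemma \ref{lem:sign}, because $\Delta_{\Lambda_{[k]}}(X_{[k]})=0$.

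We turn to (ii), and abbreviate $P=P_{S,W}$. The vector $\Pi_WX_S-PX_S$ is a function of $BX_S$, so $h_W(X_S)=h(PX_S\mid BX_S)$. The same holds for $G_S$. This proves sufficiency.

Conversely, suppose that $h_W(X_S)=h_W(G_S)$. Apply \eqref{eq:sectional} in coordinates where $\Lambda_S=\id$. Both terms on its right side are nonnegative, so both vanish. In invariant form, this says that
\begin{align}
PX_S\text{ is independent of }BX_S,\qquad w^T\Delta_{\Lambda_S}(X_S)w=0\quad\text{for all }w\in W.\label{eq:twofacts}
\end{align}

Now use the coordinates and notation of the proof of Proposition \ref{prop:split}. By \eqref{eq:defectS}, for almost every $s$ we have $w^TR_S(s)w=0$ for all $w\in W$. Fix such $s$ and $w$, and put $g=w^T\Theta\rho_s$. By \eqref{eq:remainder}, the Hoeffding components of $g(X^s_{[k]})$ indexed by sets that meet both $S$ and $S^c$ vanish. Hence there are functions $g_1,g_2$ such that, almost surely,
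$$
g(X_S^s+X_{S^c}^s)=g_1(X_S^s)+g_2(X_{S^c}^s).
$$
The vectors $X_S^s$ and $X_{S^c}^s$ are independent and have positive densities, and $g$ is smooth. It follows that
$$
g(x+y)-g(x+y')-g(x'+y)+g(x'+y')=0\qquad\text{for all }x,x',y,y'\in E,
$$
so $g$ is affine. The first term of \eqref{eq:remainder} gives $w^T\zeta^s=\EE[g(X^s_{[k]})\mid\cF_S]$, which is then an affine function of $X_S^s$. Thus, for almost every $s$, the derivatives of the log-density of $X_S^s$ in the directions of $W$ are affine functions.

Return to coordinates where $\Lambda_S=\id$. By \eqref{eq:twofacts}, the density of $X_S^s$ factors over $W\oplus W^\perp$. So the score function of $\pi_WX_S^s$ is affine, and $\pi_WX_S^s$ is Gaussian, for almost every $s$. Letting $s\to0$, we find that $\pi_WX_S\sim N(0,K)$ for some $K$, which is positive definite by (H1). Finally, the second part of \eqref{eq:twofacts} gives
$$
0=\pi_W\Delta_{\id}(X_S)\pi_W^T=\int_0^\infty\Big((K+s\id_W)^{-1}-\frac{\id_W}{1+s}\Big)ds=-\log K.
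$$
So $K=\id_W$, and $PX_S$ has the same law as $PG_S$.
\end{proof}

\appendix

\section{Fisher information and the F\"ollmer process}\label{sec:appendix}

Let $X$ be a random vector in $E$, let $G\sim N(0,\Lambda)$ be nondegenerate and independent of $X$, and put $X^s=X+\sqrt s\,G$ for $s>0$. The density $p_s$ of $X^s$ is positive and real analytic. Its {\bf score function} is $\rho_s=\nabla\log p_s$. With $\xi^s=\rho_s(X^s)$, the {\bf Fisher information matrix} is $J(X^s)=\EE[\xi^s(\xi^s)^T]$. The following facts are classical; see \cite{Stam,Barron,CS}.
\begin{enumerate}[(J1)]
\item $\xi^s=-s^{-1/2}\Lambda^{-1}\EE[G\mid X^s]$. In particular, $\EE\xi^s=0$ and $\EE[\xi^s(X^s)^T]=-\id$.
\item $(\Cov(X)+s\Lambda)^{-1}\leq J(X^s)\leq(s\Lambda)^{-1}$.
\item If $X'$ is independent of $(X,G)$, then the score of $X^s+X'$ is $\EE[\xi^s\mid X^s+X']$, and hence $J(X^s+X')\leq J(X^s)$. If $\Lambda=\id$, then the score of $\pi_VX^s$ is $\EE[\pi_V\xi^s\mid\pi_VX^s]$ for every subspace $V$.
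\item (de Bruijn's identity.) If $X\in\cP(E)$, then $\int_0^t\Tr(\Lambda J(X^s))\,ds=2(h(X^t)-h(X))<\infty$ for all $t>0$.
\end{enumerate}
Fact (J1) is obtained by differentiating the Gaussian kernel. Facts (J2) and (J3) follow from it by Cauchy--Schwarz and the tower property.

\begin{lemma}\label{lem:defect}
Let $X\in\cP(E)$. The integral defining $\Delta_\Lambda(X)$ converges absolutely, depends continuously on $\Lambda\in\pd(E)$, and satisfies \eqref{eq:trace} and \eqref{eq:equivariance}.
\end{lemma}

\begin{proof}
Let $\Lambda$ range over a compact subset of $\pd(E)$, on which $\Lambda\geq\epsilon\id$, and write $G=\Lambda^{1/2}Z$ with $Z$ standard. For $s\geq1$, (J2) shows that the integrand is $O(s^{-2})$, uniformly in $\Lambda$. For $s\leq1$, (J3) gives $0\leq J(X^s)\leq J(X+\sqrt{\epsilon s}\,Z)$, and the right side is integrable by (J4). So the integrand is dominated by an integrable function.

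For fixed $s$, the score function is jointly continuous in $\Lambda$ and its argument. Hence $\xi^s$ is almost surely continuous in $\Lambda$. By (J1) its fourth moments are bounded, so it is also continuous in $L^2$. Dominated convergence now gives the continuity of $\Delta_\Lambda(X)$.

By (J4),
$$
\int_0^t\Big(\Tr(\Lambda J(X^s))-\frac n{1+s}\Big)ds=2h\Big(\frac{X^t}{\sqrt{1+t}}\Big)-2h(X).
$$
As $t\to\infty$, the first entropy on the right tends to $h(G)$, by (H2) from below and (H3) from above. This is \eqref{eq:trace}. Finally, \eqref{eq:equivariance} follows from $J(AX^s)=A^{-T}J(X^s)A^{-1}$.
\end{proof}

\begin{remark}\label{rmk:Follmer}
Take $\Lambda=\id$. At time $t\in(0,1)$, the F\"ollmer process ending at $X$ has the law of $tX^s$, where $s=(1-t)/t$. The diffusion coefficient used in \cite{EM,ACZ} is $\Gamma_t=\Cov(X\mid X^s)/(1-t)$. By (J1), $\EE\Cov(X\mid X^s)=s(\id-sJ(X^s))$, and therefore
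$$
\id-\EE\,\Gamma_t=s(1+s)\Big(J(X^s)-\frac{\id}{1+s}\Big).
$$
Since $|dt|/(1-t)=ds/(s(1+s))$, we obtain
$$
\Delta_{\id}(X)=\int_0^1\frac{\id-\EE\,\Gamma_t}{1-t}\,dt .
$$
So Lemma \ref{lem:position} provides the position \eqref{eq:position}.
\end{remark}

\end{document}
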